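# Chiral fusion rules without semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer, Evans and Kawahigashi proved that the chiral fusion algebras of a non-degenerately braided subfactor are sums of matrix algebras, whose sizes are the chiral branching coefficients. We extend this theorem to pivotal finite tensor categories in characteristic zero, with no unitarity or semisimplicity assumption. The branching matrix becomes a bimodule, and its entries become Krull–Schmidt multiplicities. The main step holds for every finite tensor category in characteristic zero: its algebra of class functions is the direct sum of its Grothendieck algebra and a nilpotent ideal. As a consequence, the blocks of a non-semisimple modular category correspond bijectively to the characters of its fusion algebra.

## 1. Introduction

Except in §6, $k$ is an algebraically closed field of characteristic zero. We follow the terminology of [EGNO]. For a finite multitensor category $\mathcal A$, we write $R(\mathcal A)=k\otimes_{\mathbb Z}\mathrm{Gr}(\mathcal A)$ for its fusion algebra and $Z(\mathcal A)$ for its Drinfeld centre. The left dual of $Y$ is $Y^*$, with $\mathrm{coev}_Y:1\to Y\otimes Y^*$.

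We use freely that $\otimes$ is biexact, that projective objects are injective, and that projectives are stable under duals and under tensoring with arbitrary objects [EGNO, 4.2.1, 4.2.12, 6.1.3].

### 1.1. Previous results

Let $\mathcal D^\pm$ be the chiral systems of a non-degenerately braided subfactor. The main theorem of [BEK2], Theorem 4.11, is
$$R(\mathcal D^\pm)\cong\bigoplus_{\tau,\lambda}\mathrm{Mat}(b^\pm_{\tau,\lambda},\mathbb C),\qquad b^\pm_{\tau,\lambda}=\dim\mathrm{Hom}(\tau,\alpha^\pm_\lambda).\tag{1}$$
Here $\lambda$ runs over the original sectors and $\tau$ over the ambichiral ones. The same paper shows that the ambichiral braiding is non-degenerate (Theorem 4.2). It also shows that the diagonal entries $Z_{\lambda,\lambda}$ of the modular invariant are the multiplicities of the characters in the action on the $M$-$N$ sectors (Theorem 4.16). The analogue of (1) for the full system is in [BEK1].

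Unitarity has since been removed. Fuchs, Runkel and Schweigert treated the full system [FRS]. Ostrik [O2, Theorem 2.13] matched the irreducible representations of the fusion algebra of a spherical fusion category with the simple summands of the unit object induced to the centre. Together with the factorization of centres in [DMNO], this gives (1). King and Hardiman [KH] recently gave a categorical treatment of the statement about $Z_{\lambda,\lambda}$. All these results assume semisimplicity.

Without semisimplicity, the best results I know are these.

* Shimizu [S1] embedded $R(\mathcal A)$, for pivotal $\mathcal A$, in the algebra $\mathrm{CF}(\mathcal A)$ of class functions. For unimodular $\mathcal A$, the embedding is onto only when $\mathcal A$ is semisimple.
* Gainutdinov and Runkel [GR], extending work of Cohen and Westreich, diagonalized the fusion rules of a pivotal non-degenerate braided category on the span of the characters of projectives. They also showed that its fusion algebra is semisimple only when the category is.
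* Laugwitz and Walton [LW] and Shimizu and Yadav [SY1, SY2] extended the theory of local modules and Lagrangian algebras.

These results do not determine the irreducible representations of the fusion algebras. That is what we do here.

### 1.2. Setting

Let $\mathcal C$ be a braided finite tensor category. Assume it is *non-degenerate*: an object whose double braiding with every object is trivial is a multiple of $1$. Let $\Theta$ be an indecomposable exact algebra in $\mathcal C$, and let $\mathcal E$ be the finite multitensor category of $(1\oplus\Theta)$-bimodules. Its components
$$\mathcal E_{00}=\mathcal C,\qquad \mathcal E_{01}=\mathcal M,\qquad \mathcal E_{11}=\mathcal D$$
play the roles of the $N$-$N$, $N$-$M$ and $M$-$M$ sectors.

Let $\overline{\mathcal C}$ be $\mathcal C$ with the reverse braiding. By [S2, Theorem 1.1] and [Sch, KZ], there are braided equivalences
$$\mathcal C\boxtimes\overline{\mathcal C}\simeq Z(\mathcal C)\simeq Z(\mathcal E)\simeq Z(\mathcal D),\tag{2}$$
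the last two given by taking components. The forgetful functor to $\mathcal D$ sends $\lambda\boxtimes\mu$ to $\alpha^+\lambda\otimes\alpha^-\mu$. This defines the $\alpha$-induction functors $\alpha^\pm:\mathcal C\to\mathcal D$ (compare [O1]).

The *chiral categories* $\mathcal D^\pm$ consist of the subquotients of the objects $\alpha^\pm\lambda$. The *ambichiral category* is $\mathcal D^0=\mathcal D^+\cap\mathcal D^-$.

Choose projective generators $P$ of $\mathcal C$ and $P^0$ of $\mathcal D^0$. Put $\Lambda=\mathrm{End}(P)$ and $\Lambda^0=\mathrm{End}(P^0)$, and define
$$\mathbf b^\pm=\mathrm{Hom}_{\mathcal D}(P^0,\alpha^\pm P),\qquad \mathbf z=\mathrm{Hom}_{\mathcal D}(\alpha^-P,\alpha^+P).$$
The $\Lambda$-$\Lambda^0$-bimodules $\mathbf b^\pm$ replace the branching matrices. The $\Lambda$-bimodule $\mathbf z$ replaces the modular invariant.

In a pivotal braided category, let $\widetilde{\mathrm{ev}}_\nu:\nu\otimes\nu^*\to1$ be the pivotal evaluation. The *open Hopf link* is
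$$\Omega_{\nu,a}=(1\otimes\widetilde{\mathrm{ev}}_\nu)\big((c_{\nu,a}c_{a,\nu})^{-1}\otimes1\big)(1\otimes\mathrm{coev}_\nu)\in\mathrm{End}(a).$$
On a simple object $\lambda$ it is a scalar $\chi_\lambda(\nu)$. Since $\Omega_{\nu,a}$ is natural in $a$, this scalar depends only on the block of $\lambda$.

### 1.3. Results

**Theorem 1.**

**(a)** The category $\mathcal D^0$ has a non-degenerate braiding for which $Z(\mathcal D^+)\simeq\mathcal C\boxtimes\mathcal D^0$, with forgetful functor $\lambda\boxtimes\tau\mapsto\alpha^+\lambda\otimes\tau$. Moreover,
$$\mathrm{FPdim}\,\mathcal D^0=(\mathrm{FPdim}\,\mathcal D^\pm)^2/\,\mathrm{FPdim}\,\mathcal C.$$

For the remaining parts, assume that $\mathcal E$ is pivotal.

**(b)** The algebra $R(\mathcal D^\pm)$ acts faithfully on $\mathbf b^\pm$ by bimodule endomorphisms, and $\mathrm{End}(\mathbf b^\pm)$ is the direct sum of $R(\mathcal D^\pm)$ and a nilpotent ideal. Write $\mathbf b^\pm\cong\bigoplus_jB_j^{\oplus m_j}$, with the $B_j$ indecomposable and pairwise non-isomorphic. Then
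$$R(\mathcal D^\pm)/\mathrm{rad}\;\cong\;\bigoplus_j\mathrm{Mat}(m_j,k).\tag{3}$$
The same statements hold for $R(\mathcal D)$ and $\mathbf z$.

**(c)** For each block of $\mathcal C$ and each block of $\mathcal D^0$, the corresponding projection of $\mathbf b^\pm$ is a central idempotent of $R(\mathcal D^\pm)$. Suppose the summand $B_j$ of $\mathbf b^+$ belongs to the blocks of the simple objects $\lambda\in\mathcal C$ and $\tau\in\mathcal D^0$. Then in the $j$-th factor of (3), $[\alpha^+\nu]$ acts by $\chi_\lambda(\nu)$ for $\nu\in\mathcal C$, and $[\tau']$ acts by $\chi_{\tau^*}(\tau')$ for $\tau'\in\mathcal D^0$.

**(d)** Let $\lambda\in\mathcal C$ be simple, with block ideal $\Lambda_\lambda\subset\Lambda$. Let $z_\lambda$ be the multiplicity of $\Lambda_\lambda$ as a direct summand of $\mathbf z$, and let $M_1,\dots,M_r$ be the simple objects of $\mathcal M$. Then
$$z_\lambda=\mathrm{rank}\big(\chi_\lambda(M_i\otimes M_j^*)\big)_{i,j}.$$
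The character $\chi_\lambda$ has composition multiplicity at least $z_\lambda$ in $k\otimes\mathrm{Gr}(\mathcal M)$. Equality holds if $\lambda$ is projective.

The category $\mathcal E$ is pivotal whenever $\mathcal C$ is pivotal and $\mathcal M$ is a pivotal module category [FGJS]. It is always pivotal for subfactors.

In the semisimple case, take $P=\bigoplus\lambda$ and $P^0=\bigoplus\tau$. The $B_j$ are then one-dimensional and labelled by pairs $(\tau,\lambda)$, with multiplicities $b^\pm_{\tau,\lambda}$, and the nilpotent ideal is zero. So (3) becomes exactly (1).

**Corollary 2.** Let $\mathcal C$ be a pivotal non-degenerate braided finite tensor category. Two simple objects $\lambda,\mu$ lie in the same block if and only if $\chi_\lambda=\chi_\mu$. Every algebra homomorphism $R(\mathcal C)\to k$ equals some $\chi_\lambda$.

Both results rest on a theorem that needs neither a braiding nor a pivotal structure. For a finite multitensor category $\mathcal A$, consider the monad
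$$\mathsf Z(X)=\int^{Y}Y\otimes X\otimes Y^*,$$
with universal maps $i_{Y,X}:Y\otimes X\otimes Y^*\to\mathsf Z(X)$. Its multiplication $\mathsf m$ is determined by
$$\mathsf m\circ i_{Y,\mathsf Z(X)}\circ(1\otimes i_{W,X}\otimes1)=i_{Y\otimes W,X}.$$
A pivotal structure identifies the category of $\mathsf Z$-modules with $Z(\mathcal A)$, by the theorem of Day and Street (see [S1, §3.1]).

Let $L=\mathsf Z(1)$ be the free module on $1$. For $s:X\to L$ and $t:1\to L$, put
$$s\star t=\mathsf m\circ\mathsf Z(t)\circ s.$$
Then $\mathrm{CF}(\mathcal A)=(\mathrm{Hom}_{\mathcal A}(1,L),\star)$ is an algebra. By adjunction it is isomorphic to $\mathrm{End}_{\mathsf Z}(L)^{\mathrm{op}}$. The *character* of $Y$ is $\mathrm{ch}(Y)=i_{Y,1}\circ\mathrm{coev}_Y$.

**Theorem 3.** For every finite multitensor category $\mathcal A$ over $k$, the map $\mathrm{ch}$ embeds $R(\mathcal A)$ in $\mathrm{CF}(\mathcal A)$, and
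$$\mathrm{CF}(\mathcal A)=R(\mathcal A)\oplus\mathcal N$$
with $\mathcal N$ a nilpotent two-sided ideal. Hence the irreducible representations of $R(\mathcal A)$ correspond bijectively to the isomorphism classes of indecomposable summands of the $\mathsf Z$-module $L$, and their dimensions are the multiplicities of these summands. Every central idempotent of $\mathrm{CF}(\mathcal A)$ lies in $R(\mathcal A)$.

**What is new.** To my knowledge, the decomposition in Theorem 3, Theorem 1(b)–(d), and Corollary 2 are new for non-semisimple categories. The embedding in Theorem 3 is Shimizu's in the pivotal case. Theorem 1(a) is close to the results on local modules in [LW, SY1]. We prove it because we need it for the intersection $\mathcal D^+\cap\mathcal D^-$.

## 2. A trace formula

In this section all algebras and modules are finite-dimensional, and $\otimes$ means $\otimes_k$.

For an $A$-bimodule $E$, let $T_A(E)$ be the space of linear forms $s$ on $E$ with $s(ax)=s(xa)$ for all $a\in A$ and $x\in E$. Let $G$ be a projective right $A$-module, with dual bases $g_i\in G$ and $g^i\in\mathrm{Hom}_A(G,A)$. For an $A$-linear map $f:G\to G\otimes_AE$, put
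$$s_G(f)=\sum_i s\big((g^i\otimes1)f(g_i)\big).$$
This is the Hattori–Stallings trace with coefficients (see [PS]). It does not depend on the dual bases. It is *cyclic*: $s_G(f'h)=s_{G'}((h\otimes1)f')$ for $h:G\to G'$ and $f':G'\to G\otimes_AE$.

Suppose also that $G$ is an $A'$-$A$-bimodule, that $E'$ is an $A'$-bimodule, and that $\phi:E'\otimes_{A'}G\to G\otimes_AE$ is a bimodule map. The *transfer* is
$$(G,\phi)_*:T_A(E)\to T_{A'}(E'),\qquad \big((G,\phi)_*s\big)(x)=s_G\big(\phi(x\otimes-)\big).$$
It is natural for pairs of bimodule maps that commute with $\phi$. Taking the tensor product of dual bases shows that transfers compose:
$$(G',\phi')_*(G,\phi)_*=\big(G'\otimes_{A'}G,\ (1\otimes\phi)(\phi'\otimes1)\big)_*.\tag{4}$$

Now let $G$ be an $A$-$(A\otimes B)$-bimodule that is projective as a right $A\otimes B$-module. It is then also projective over $B$. Let $E$ be an $A$-bimodule, and let
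$$\phi:E\otimes_AG\to G\otimes_AE=G\otimes_{A\otimes B}(E\otimes B)$$
be a map of $A$-$(A\otimes B)$-bimodules. Write $E^n$ for the $n$-th tensor power of $E$ over $A$. Applying $\phi$ a total of $n$ times gives $\phi_n:E^n\otimes_AG\to G\otimes_AE^n$. Each $t\in T_B(B)$ defines an operator
$$D_n(t):T_A(E^n)\to T_A(E^n),\qquad s\mapsto(G,\phi_n)_*(s\otimes t).$$

**Lemma 4.** If $E$ is a projective bimodule, there is $w\in\mathrm{End}_B(G)$ such that
$$\mathrm{tr}\,D_n(t)=t_G(w^n)\qquad\text{for all }n\ge1\text{ and }t\in T_B(B).$$

The proof uses the transfer-matrix idea from lattice models, where one partition function is computed in two directions.

*Proof.* Choose $E'$ with $E\oplus E'$ a free bimodule, and extend $\phi$ by zero. This extends $\phi_n$ and $D_n(t)$ by zero and does not change the trace. So we may assume $E=A\otimes U$ for a right $A$-module $U$.

Then $E^n=A\otimes W$, where $W=U^{\otimes n}$ and $A$ acts on the last factor of $W$. We identify $T_A(E^n)$ with the linear dual of $W$, via $s(a\otimes x)=s(xa)$. We also have $G\otimes_AE^n=G\otimes W$.

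We claim that every $A\otimes B$-linear map $f:G\to G\otimes W$ satisfies
$$(s\otimes t)_G(f)=t_G\big((1\otimes s)f\big),\tag{5}$$
where the right side is a trace over $B$. Both sides are cyclic in the projective $A\otimes B$-module $G$, so it suffices to treat $G=A\otimes B$. By linearity, assume $f(1)=(a\otimes b)\otimes x$. The left side is $s(xa)t(b)$. Let $a_j$ be a $k$-basis of $A$ with dual basis $a^j$. The right side is
$$\sum_j a^j(a)\,s(xa_j)\,t(b)=s(xa)t(b).$$
This proves (5).

Choose a $k$-basis $u_i$ of $U$. Define $\Gamma_{ij}\in\mathrm{End}_B(G)$ by
$$\phi\big((1\otimes u_i)\otimes g\big)=\sum_j\Gamma_{ij}(g)\otimes(1\otimes u_j).$$
For a multi-index $I=(i_1,\dots,i_n)$, put $u_I=u_{i_1}\otimes\cdots\otimes u_{i_n}$. Iteration gives
$$\phi_n\big((1\otimes u_I)\otimes g\big)=\sum_J\Gamma_{i_1j_1}\cdots\Gamma_{i_nj_n}(g)\otimes(1\otimes u_J).$$
By (5),
$$\big(D_n(t)s\big)(u_I)=\sum_J t_G(\Gamma_{i_1j_1}\cdots\Gamma_{i_nj_n})\,s(u_J).$$
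The diagonal entries of this matrix sum to $t_G(w^n)$, where $w=\sum_i\Gamma_{ii}$. ∎

## 3. Proof of Theorem 3

### 3.1. Class functions as traces

Identify $\mathcal A$, as a linear category, with the finite-dimensional left modules over a finite-dimensional algebra $A$. From now on $\otimes$ is the tensor product of $\mathcal A$, except in expressions such as $s\otimes t$ for linear maps.

The exact functor $X\otimes-$ has the form $E_X\otimes_A-$, for a bimodule $E_X$ that is projective as a right module. This is functorial in $X$, with $E_1=A$ and $E_{X\otimes Y}=E_X\otimes_AE_Y$.

A bilinear functor that is exact in each variable extends to an exact functor on the Deligne product [EGNO, 1.11.2]. Hence
$$Y\otimes W=G\otimes_{A\otimes_kA}(Y\otimes_kW)$$
for an $A$-$(A\otimes_kA)$-bimodule $G$ that is projective as a right module. The associator $X\otimes(Y\otimes W)\cong(X\otimes Y)\otimes W$ gives a bimodule map $\phi_X:E_X\otimes_AG\to G\otimes_AE_X$. We are thus in the setting of Lemma 4, with $B=A$. By the pentagon axiom, $\phi_{X^{\otimes n}}=(\phi_X)_n$.

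For $f:X\otimes Y\to Y\otimes X'$, let $f^\sharp:X\to Y\otimes X'\otimes Y^*$ be the corresponding map under duality. When $X'=1$, put $\langle f\rangle=i_{Y,1}\circ f^\sharp:X\to L$.

**Lemma 5.** There is an isomorphism $\mathrm{Hom}(X,L)\cong T_A(E_X)$, natural in $X$. For $f:X\otimes Y\to Y$, it sends $\langle f\rangle$ to the form
$$x\mapsto\mathrm{tr}_Y\big(f(x\otimes-)\big),$$
which is the transfer $(Y,f)_*1$ of $1\in T_k(k)$. If $X$ is projective, then $E_X$ is a projective bimodule and every map $X\to L$ has the form $\langle f\rangle$.

*Proof.* The functor $(Y,W)\mapsto\mathrm{Hom}_k(Y,W)$ identifies $\mathcal A^{\mathrm{op}}\boxtimes\mathcal A$ with the category of $A$-bimodules. So there is an exact functor $\Phi$ from bimodules to $\mathcal A$ with $\Phi(\mathrm{Hom}_k(Y,W))=W\otimes Y^*$. We claim that
$$\mathrm{Hom}_{A\text{-}A}(E_X,N)\cong\mathrm{Hom}_{\mathcal A}(X,\Phi(N))\tag{6}$$
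naturally in $X$ and $N$.

For $N=\mathrm{Hom}_k(Y,W)$, both sides equal $\mathrm{Hom}(X\otimes Y,W)$, naturally in $X,Y,W$. Let $A^\vee$ be the linear dual of $A$. The bimodule $\mathrm{Hom}_k(A,A^\vee)$ is an injective cogenerator, and its endomorphisms are spanned by those coming from its two arguments. Both sides of (6) are left exact in $N$, so the isomorphism extends to all $N$. Since $\Phi$ is exact, (6) shows that $E_X$ is projective when $X$ is.

By reconstruction of coalgebras [EGNO, §1.10], $A^\vee=\int^Y\mathrm{Hom}_k(Y,Y)$, with universal maps $h\mapsto(a\mapsto\mathrm{tr}_Y(ah))$. The functor $\Phi$ has a right adjoint and so preserves this coend. Thus $\Phi(A^\vee)=L$. Evaluation at $1$ identifies $\mathrm{Hom}_{A\text{-}A}(E_X,A^\vee)$ with $T_A(E_X)$. Now (6) gives the required isomorphism and the formula for $\langle f\rangle$.

Finally, for a faithful module $Y$, the map $\mathrm{Hom}_k(Y,Y)\to A^\vee$ is onto. So $i_{Y,1}$ is an epimorphism, and every map from a projective object to $L$ lifts through it. ∎

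We use Lemma 5 as an identification.

**Lemma 6.** For $s:X\to L$ and $t:1\to L$, we have $s\star t=(G,\phi_X)_*(s\otimes t)$.

*Proof.* For $f:X\otimes Y\to Y\otimes X'$ and $t':X'\to L$, put
$$f_\#(t')=\mathsf m\circ i_{Y,L}\circ(1\otimes t'\otimes1)\circ f^\sharp.$$
We may also view $f$ as a bimodule map $E_X\otimes_AE_Y\to E_Y\otimes_AE_{X'}$. We first show that
$$f_\#(t')=(E_Y,f)_*t'.\tag{7}$$

If $X'$ is projective, then $t'=\langle g\rangle$ for some $g:X'\otimes W\to W$. Both sides of (7) equal $\langle(1_Y\otimes g)(f\otimes1_W)\rangle$. For the left side this follows from the definition of $\mathsf m$, and for the right side from (4).

In general, choose epimorphisms $p:Q\to X$ and $p':Q'\to X'$ from projective objects. Since $Q\otimes Y$ is projective, there is $\tilde f:Q\otimes Y\to Y\otimes Q'$ with $(1\otimes p')\tilde f=f(p\otimes1)$. By naturality, composing either side of (7) with $p$ gives the same side of (7) for $\tilde f$ and $t'p'$. As $p$ is an epimorphism, (7) follows.

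To prove the lemma, naturality again lets us assume that $X$ is projective. Then $s=\langle f\rangle$ for some $f:X\otimes Y\to Y$, and
$$s\star t=f_\#(t)=(E_Y,f)_*t.$$
On the other hand, the formula in Lemma 5 gives $s\otimes t=(Y\otimes_kA,f\otimes1)_*t$. We have $G\otimes_{A\otimes_kA}(Y\otimes_kA)=E_Y$. So (4) gives $(G,\phi_X)_*(s\otimes t)=(E_Y,f)_*t$. ∎

### 3.2. The splitting

By Lemma 5, $\mathrm{CF}(\mathcal A)=T_A(A)$, and $\mathrm{ch}(Y)=\langle1_Y\rangle$ is the ordinary character of the $A$-module $Y$. So $\mathrm{ch}$ is additive on exact sequences. It is multiplicative by the definition of $\mathsf m$.

Let $S_1,\dots,S_l$ be the simple $A$-modules, and let $e_1,\dots,e_l$ be corresponding primitive idempotents. Then $\mathrm{ch}(S_i)(e_j)=\delta_{ij}$. Hence $\mathrm{ch}$ is injective, and $\mathrm{CF}(\mathcal A)=R(\mathcal A)\oplus\mathcal N$ with
$$\mathcal N=\{t\in T_A(A): t(e_i)=0\text{ for all }i\}.$$

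Let $e\in A$ be an idempotent. The projective right $A\otimes_kA$-module $eG$ is isomorphic to $\bigoplus_{i,j}(e_iA\otimes_ke_jA)^{\oplus n_{ij}}$ for some $n_{ij}$. By Lemma 6,
$$(s\star t)(e)=(s\otimes t)_{eG}(\mathrm{id})=\sum_{i,j}n_{ij}\,s(e_i)\,t(e_j).$$
So $\mathcal N$ is a two-sided ideal.

Similarly, the image of an idempotent endomorphism $\varepsilon$ of a projective right $A$-module $H$ is a sum of modules $e_iA$. Therefore
$$t_H(\varepsilon)=0\qquad\text{for all }t\in\mathcal N.\tag{8}$$

### 3.3. Nilpotence

Suppose that $\mathcal N$ is not nilpotent. As an ideal in a finite-dimensional algebra, it then contains an idempotent $t\neq0$. Let $X\ne0$ be the image of the idempotent endomorphism $\mathsf m\circ\mathsf Z(t)$ of $L$.

Write $\mathcal A=\bigoplus\mathcal A_{ij}$ according to the simple summands of $1$. The object $L$ is a quotient of a sum of objects $Y\otimes Y^*$, each with $Y$ in a single component. So $L$ lies in $\bigoplus_i\mathcal A_{ii}$. Choose $i$ such that $X$ has a non-zero component in the tensor category $\mathcal A_{ii}$, and let $Q$ be a projective generator of $\mathcal A_{ii}$. We compute
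$$a_n=\dim\mathrm{Hom}(Q^{\otimes n},X)$$
in two ways.

*First computation.* The integer $a_n$ is the trace of the idempotent $s\mapsto s\star t$ on $\mathrm{Hom}(Q^{\otimes n},L)$. By Lemmas 4, 5 and 6, there is an endomorphism $w$, independent of $n$, with $a_n=t_G(w^n)$.

Let $\varepsilon_\gamma\in k[w]$ be the projections onto the generalized eigenspaces of $w$. For large $n$, the binomial theorem gives
$$a_n=\sum_{\gamma\ne0}p_\gamma(n)\gamma^n,\qquad p_\gamma(x)=\sum_{r\ge0}\binom xr\gamma^{-r}\,t_G\big((w-\gamma)^r\varepsilon_\gamma\big).$$
Each $p_\gamma$ is a polynomial. By (8),
$$p_\gamma(0)=t_G(\varepsilon_\gamma)=0.\tag{9}$$

*Second computation.* Let $P_h$ be the projective covers of the simple objects $S_h$ of $\mathcal A_{ii}$. The multiplicity of $P_h$ in $Q\otimes P_j$ is
$$K_{hj}=\dim\mathrm{Hom}(Q\otimes P_j,S_h)=\dim\mathrm{Hom}(Q,S_h\otimes P_j^*)>0.$$
We have $a_n=v^{T}K^{n-1}u$, where $u_h$ is the multiplicity of $P_h$ in $Q$ and $v_h=\dim\mathrm{Hom}(P_h,X)$. Both vectors are non-negative and non-zero.

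By Perron's theorem, $K$ has an algebraically simple eigenvalue $\rho>0$ with positive left and right eigenvectors. So the Jordan form of $K$ over $\overline{\mathbb Q}\subset\mathbb C$ gives, for large $n$,
$$a_n=\sum_{\gamma\neq0}q_\gamma(n)\gamma^n,\qquad q_\gamma\in\overline{\mathbb Q}[x],$$
where $q_\rho$ is a *non-zero constant*.

Embed $\overline{\mathbb Q}$ in $k$. In characteristic zero, the sequences $n^r\gamma^n$, for $r\ge0$ and $\gamma\in k^\times$, are linearly independent on any range $n\ge n_0$. Hence $q_\rho=p_\rho$, where $p_\rho=0$ if $\rho$ is not an eigenvalue of $w$. This contradicts (9). So $\mathcal N$ is nilpotent.

### 3.4. Conclusion

The inclusion now induces an isomorphism $R(\mathcal A)/\mathrm{rad}\cong\mathrm{CF}(\mathcal A)/\mathrm{rad}$. If $L\cong\bigoplus X_j^{\oplus m_j}$ is the Krull–Schmidt decomposition of the $\mathsf Z$-module $L$, the latter algebra is $\bigoplus_j\mathrm{Mat}(m_j,k)$.

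Finally, let $e=r+x$ be a central idempotent of $\mathrm{CF}(\mathcal A)$, with $r\in R(\mathcal A)$ and $x\in\mathcal N$. The projection onto $R(\mathcal A)$ is a homomorphism, so $r$ is idempotent. Then $x$ is a difference of commuting idempotents, so $x^3=x$. Since $x$ is nilpotent, $x=0$. ∎

## 4. Proof of Theorem 1(a)

Write $d$ for Frobenius–Perron dimension. Tensor subcategories are full and closed under subquotients. We use the following facts about finite tensor categories.

**(F1)** Let $F:\mathcal B\to\mathcal B_1$ be a surjective tensor functor with right adjoint $I$. Then $d(I(1))=d(\mathcal B)/d(\mathcal B_1)$, and $F$ is an equivalence if the two dimensions agree. A tensor subcategory of full dimension is the whole category [EGNO, 6.2.4, 6.3.3, 6.3.4].

**(F2)** For a tensor subcategory $\mathcal K\subset\mathcal D$, let $Z_{\mathcal K}(\mathcal D)$ be the category of objects of $\mathcal D$ equipped with a half-braiding with the objects of $\mathcal K$. It is the dual of $\mathcal K\boxtimes\mathcal D^{\mathrm{op}}$ with respect to $\mathcal D$. Hence it is a finite tensor category of dimension $d(\mathcal K)d(\mathcal D)$, and the restriction functor $Z(\mathcal D)\to Z_{\mathcal K}(\mathcal D)$ is surjective [EGNO, §§7.16–7.17].

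**(F3)** Drinfeld centres are non-degenerate. In a non-degenerate braided category $\mathcal Z$, the centralizer $\mathcal B'$ of a tensor subcategory $\mathcal B$ satisfies $d(\mathcal B)d(\mathcal B')=d(\mathcal Z)$ and $\mathcal B''=\mathcal B$ [S2].

By (2) and (F2), $d(\mathcal C)=d(\mathcal D)$.

**Step 1: a description of $\mathcal D^-$.** Let $\sigma^\pm_{\lambda,Y}:\alpha^\pm\lambda\otimes Y\to Y\otimes\alpha^\pm\lambda$ be the half-braidings given by (2). Let $\mathcal K$ consist of the objects $Y\in\mathcal D$ such that
$$(1_Y\otimes f)\,\sigma^+_{\lambda,Y}=\sigma^+_{\mu,Y}\,(f\otimes1_Y)\quad\text{for all }\lambda,\mu\text{ and all }f\in\mathrm{Hom}_{\mathcal D}(\alpha^+\lambda,\alpha^+\mu).\tag{10}$$
This condition passes to sums and subquotients by naturality and exactness. It passes to tensor products and duals by the hexagon identity. So $\mathcal K$ is a tensor subcategory.

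The two factors in (2) centralize each other, so $\sigma^+_{\lambda,\alpha^-\nu}=(\sigma^-_{\nu,\alpha^+\lambda})^{-1}$. Naturality of $\sigma^-_{\nu,-}$ then gives $\mathcal D^-\subset\mathcal K$.

Let $B\in\mathcal C\boxtimes\overline{\mathcal C}$ represent the functor $z\mapsto\mathrm{Hom}_{Z_{\mathcal K}(\mathcal D)}(z,1)$. Let $B_0$ be its largest subobject lying in $\mathcal C\boxtimes1$. By (10) with $\mu=1$, the object $B_0$ represents $\lambda\mapsto\mathrm{Hom}_{\mathcal D}(\alpha^+\lambda,1)$. So (F1) and (F2) give
$$\frac{d(\mathcal C)}{d(\mathcal D^+)}=d(B_0)\le d(B)=\frac{d(\mathcal D)}{d(\mathcal K)}.$$
Thus $d(\mathcal D^-)\le d(\mathcal K)\le d(\mathcal D^+)$. Exchanging the signs gives $d(\mathcal D^+)\le d(\mathcal D^-)$. Hence all three dimensions agree, and $\mathcal K=\mathcal D^-$.

**Step 2: factoring the centre.** We first show that a braided tensor functor $\Psi$ from a non-degenerate category is an equivalence onto a tensor subcategory. Replace its target by its image. Let $I$ be the right adjoint, with counit $\epsilon:\Psi I(1)\to1$. By adjunction and rigidity, the map
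$$\mathrm{Hom}(W,X\otimes I(1))\to\mathrm{Hom}(\Psi W,\Psi X),\qquad g\mapsto(1\otimes\epsilon)\Psi(g),$$
is bijective. By naturality of the braiding in the target, the double braiding of $X\otimes I(1)$ and the identity have the same image. They are therefore equal, so $I(1)$ is a multiple of $1$. Since $\mathrm{Hom}(1,I(1))=k$, we get $I(1)=1$. Now (F1) proves the claim.

In particular, $\lambda\mapsto(\alpha^+\lambda,\sigma^+_\lambda)$ embeds $\mathcal C$ in $Z(\mathcal D^+)$. Its centralizer $\mathcal C'$ is non-degenerate, because $\mathcal C'\cap\mathcal C''=\mathcal C'\cap\mathcal C$ is trivial. So $\mathcal C\boxtimes\mathcal C'$ is non-degenerate and also embeds in $Z(\mathcal D^+)$. By (F3) and (F1), this embedding is an equivalence. This is Müger's factorization argument.

**Step 3: identifying $\mathcal C'$.** An object of $\mathcal C'$ is an object $Y\in\mathcal D^+$ with a half-braiding $\gamma$ such that
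$$\gamma_{\alpha^+\lambda}=(\sigma^+_{\lambda,Y})^{-1}\quad\text{for all }\lambda.\tag{11}$$
Naturality of $\gamma$ forces $Y\in\mathcal K$.

Conversely, let $Y\in\mathcal D^+\cap\mathcal K$. By (10), the maps (11) are natural on the full subcategory of objects $\alpha^+\lambda$. A projective object of $\mathcal D^+$ is a subquotient of some $\alpha^+\lambda$. Being also injective, it is a direct summand. So (11) extends uniquely to a natural isomorphism between the exact functors $Y\otimes-$ and $-\otimes Y$ on $\mathcal D^+$. The hexagon identity holds on the objects $\alpha^+\lambda$, and hence on their quotients, which are all the objects of $\mathcal D^+$.

Every morphism between two such objects $Y$ respects these half-braidings, because $\sigma^+_{\lambda,Y}$ is natural in $Y$. So the forgetful functor is an equivalence
$$\mathcal C'\simeq\mathcal D^+\cap\mathcal K=\mathcal D^0.$$
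This gives the braiding on $\mathcal D^0$ and the factorization of $Z(\mathcal D^+)$. The dimension formula follows from $d(Z(\mathcal D^+))=d(\mathcal D^+)^2$. ∎

Reversing the braiding of $\mathcal C$ gives the corresponding factorization of $Z(\mathcal D^-)$.

## 5. Proof of Theorem 1(b)–(d) and Corollary 2

**Lemma 7.** Let $\mathcal A$ be a pivotal finite multitensor category. Suppose that $Z(\mathcal A)\simeq\mathcal B_1\boxtimes\mathcal B_2$ as braided finite tensor categories, with forgetful functor $x\boxtimes y\mapsto F_1x\otimes F_2y$. Give $\mathcal B_i$ the induced pivotal structure, and let $P_i$ be a projective generator of $\mathcal B_i$. Then $\mathrm{CF}(\mathcal A)$ is the endomorphism algebra of the $\mathrm{End}(P_1)$-$\mathrm{End}(P_2)$-bimodule
$$\mathbf h=\mathrm{Hom}_{\mathcal A}(F_2P_2,F_1P_1)=\mathrm{Hom}_{\mathcal A}\big(1,F_1P_1\otimes F_2(P_2^*)\big).$$
The class $[F_1x]$ acts through $\Omega_{x,P_1}$, and the class $[F_2y]$ acts through $\Omega_{y,P_2^*}$.

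*Proof.* The object $J=P_1\boxtimes P_2^*$ is an injective cogenerator of $Z(\mathcal A)$, with endomorphism algebra $\mathrm{End}(P_1)\otimes_k\mathrm{End}(P_2)^{\mathrm{op}}$. So $\mathrm{Hom}(-,J)$ is an anti-equivalence from $Z(\mathcal A)$ to the category of finite-dimensional bimodules. By adjunction it sends $L$ to $\mathbf h$. Therefore
$$\mathrm{End}(\mathbf h)=\mathrm{End}_{Z(\mathcal A)}(L)^{\mathrm{op}}=\mathrm{CF}(\mathcal A).$$

The $\mathsf Z$-action on $(a,\sigma)\in Z(\mathcal A)$ has components $(1\otimes\widetilde{\mathrm{ev}}_Y)(\sigma_Y^{-1}\otimes1)$. Hence $\mathrm{ch}(Y)$ acts on $f\in\mathrm{Hom}_{\mathcal A}(1,a)$ by
$$f\mapsto(1\otimes\widetilde{\mathrm{ev}}_Y)(\sigma_Y^{-1}\otimes1)(1_Y\otimes f\otimes1)\,\mathrm{coev}_Y.\tag{12}$$
If $Y$ underlies an object $z\in Z(\mathcal A)$, then $1_Y\otimes f=c_{z,a}^{-1}(f\otimes1_Y)$. In that case (12) becomes $f\mapsto\Omega_{z,a}\circ f$. Now take $a=J$, and $z=x\boxtimes1$ or $z=1\boxtimes y$. ∎

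**Proof of (b).** Apply Lemma 7 to $\mathcal D^\pm$, using part (a), and to $\mathcal D$, using (2). We get $\mathrm{CF}(\mathcal D^\pm)=\mathrm{End}(\mathbf b^\pm)$ and $\mathrm{CF}(\mathcal D)=\mathrm{End}(\mathbf z)$. Now apply Theorem 3. ∎

**Proof of (c).** The block projections are central idempotents of $\mathrm{End}(\mathbf b^\pm)$. By Theorem 3, they lie in $R(\mathcal D^\pm)$.

The functors $\mathcal C\to Z(\mathcal C)\leftarrow Z(\mathcal E)\to\mathcal D$ preserve the pivotal structures inherited from $\mathcal E$. So by Lemma 7, $[\alpha^+\nu]$ acts on $\mathbf b^+$ through the central element $\Omega_{\nu,P}\in\Lambda$. On the block of $\lambda$, this element is $\chi_\lambda(\nu)$ plus a central nilpotent element. Its image in the $j$-th factor of (3) is therefore the scalar $\chi_\lambda(\nu)$. The same argument applies to $[\tau']$, using $\Omega_{\tau',(P^0)^*}$. ∎

**Proof of Corollary 2.** Apply Lemma 7 to $\mathcal A=\mathcal C$, with $P_1=P_2=P$. Then $\mathbf h=\Lambda$. So $\mathrm{CF}(\mathcal C)$ is the centre of $\Lambda$, and $\mathrm{ch}(\nu)=\Omega_{\nu,P}$. The algebra homomorphisms from this centre to $k$ correspond bijectively to the blocks of $\mathcal C$, through the action on simple objects. By Theorem 3, restriction is a bijection from these homomorphisms to the algebra homomorphisms $R(\mathcal C)\to k$. ∎

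**Proof of (d).** Lemma 7 for $\mathcal A=\mathcal E$ gives $\mathrm{CF}(\mathcal E)=\mathrm{End}(\Lambda\oplus\mathbf z)$. By (12), the classes of the two simple summands $1_0,1_1$ of the unit are the projections onto $\Lambda$ and $\mathbf z$.

The block ideals of $\Lambda$ are pairwise non-isomorphic indecomposable bimodules. Let $V$ be the simple $\mathrm{CF}(\mathcal E)$-module corresponding to $\Lambda_\lambda$, and put $V_i=[1_i]V$. Then $\dim V_0=1$ and $\dim V_1=z_\lambda$. By Lemma 7, $R(\mathcal C)$ acts on $V_0$ by $\chi_\lambda$.

By Theorem 3, the map $R(\mathcal E)\to\mathrm{End}_k(V)$ is onto. So the classes $[M_i]$ span $\mathrm{Hom}_k(V_1,V_0)$, and the classes $[M_j^*]$ span $\mathrm{Hom}_k(V_0,V_1)$. Composition is a perfect pairing between these two spaces of dimension $z_\lambda$. Its value on $([M_i],[M_j^*])$ is $\chi_\lambda(M_i\otimes M_j^*)$. This proves the rank formula.

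The surjection $k\otimes\mathrm{Gr}(\mathcal M)\to\mathrm{Hom}_k(V_1,V_0)$ is $R(\mathcal C)$-linear, and its target is a sum of $z_\lambda$ copies of $\chi_\lambda$. This proves the lower bound.

Let $e\in R(\mathcal C)$ be the projection onto $\Lambda_\lambda$. By Corollary 2, the multiplicity of $\chi_\lambda$ is the dimension of $e\,(k\otimes\mathrm{Gr}(\mathcal M))$. This space embeds in $\mathrm{Hom}_{\Lambda\text{-}\Lambda}(\mathbf z,\Lambda_\lambda)$. If $\lambda$ is projective, it is also injective, so its block is semisimple. Then $\Lambda_\lambda$ is a simple projective bimodule, and this Hom space has dimension $z_\lambda$. So equality holds. ∎

## 6. Sharpness

**The radical cannot be dropped from (3).** Take $\Theta=1$. The literal formula (1) would say that $R(\mathcal C)$ is a product of copies of $k$, one for each simple object. By [GR], this fails for every non-semisimple pivotal non-degenerate $\mathcal C$. It therefore also fails modulo the radical, so the numbers $\dim\mathrm{Hom}(\tau,\alpha^\pm\lambda)$ cannot replace the multiplicities $m_j$.

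For example, let $\mathcal C$ be the representation category of $u_q(\mathfrak{sl}_2)$, with $q$ of odd order $\ell\ge3$. Then
$$R(\mathcal C)=k[x]\Big/\Big((x-2)\prod_{j=1}^{(\ell-1)/2}(x-q^j-q^{-j})^2\Big).$$
There are $\ell$ simple objects, but only $(\ell+1)/2$ blocks and $(\ell+1)/2$ characters, as Corollary 2 requires. Here every $z_\lambda$ equals $1$, while each double root gives a character of multiplicity $2$. So the inequality in Theorem 1(d) can be strict.

**Characteristic zero is necessary.** Let $k$ have characteristic $p$, and let $\mathcal A=\mathrm{Rep}_k(\mathbb Z/p)$. Then $\mathrm{CF}(\mathcal A)$ is the algebra of functions on $\mathbb Z/p$, and $R(\mathcal A)$ consists of the constants. The ideal $\mathcal N$ consists of the functions vanishing at the identity, and it is not nilpotent.

The category $Z(\mathcal A)$ is pivotal and non-degenerate, with $p$ blocks. Its fusion algebra $k[\mathbb Z/p]$ has only one character. So Theorem 1(b), Corollary 2 and Theorem 3 all fail in characteristic $p$.
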